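\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pw}{\mathscr{P}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\begin{frontmatter}
\title{Equalizers of elementary embeddings and the Ground Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the question whether an elementary embedding of the universe of sets is determined by its target. Treating embeddings as morphisms of prop-categories, we show that the equalizer of two ultrapower or extender embeddings has small index, and that every definably closed sub-prop-category of small index contains a ground. Hence the Ground Axiom alone implies that such embeddings are unique. Goldberg had obtained this for ultrapower embeddings from the Ground Axiom together with a proper class of strong cardinals. For arbitrary embeddings into inner models he used a proper class of strongly compact cardinals, and asked whether they are needed. We replace them by a weak consequence of the singular cardinals hypothesis. Our main theorem also covers generic embeddings and ill-founded targets, and there it is exact: a set of ordinals has the same image under any two set-generated embeddings with a common target if and only if it lies in every ground closed under ordinal definability.
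\end{abstract}
\end{frontmatter}

\section{Introduction}

Ultrapowers, large cardinals and saturated ideals are all studied through elementary embeddings $j\colon V\to M$ of the universe of sets. It is natural to ask how much of $j$ can be recovered from $M$. The principle of \textit{uniqueness of elementary embeddings} asserts that there is at most one elementary embedding of $V$ into any given inner model. Woodin showed that it can fail: starting from a measurable cardinal, one can force two distinct normal measures to have the same ultrapower \cite[Section 3]{Goldberg}. His two embeddings are lifts of a single embedding of the model over which he forces. This raises two problems: (1) whether uniqueness holds when $V$ is not a forcing extension, and (2) on which sets two embeddings with the same target must agree.

An inner model $W$ of $\ZFC$ is a \textit{ground} if $V$ is a set-forcing extension of $W$. The \textit{Ground Axiom} of Hamkins and Reitz \cite{Reitz} says that $V$ is the only ground. The strongest results on (1) and (2) that we know of are in Goldberg's paper \cite{Goldberg}. Woodin proved that definable embeddings with the same target agree on the ordinals, and that $V=\HOD$ implies uniqueness. Goldberg extended the first result to arbitrary embeddings. He also showed that the Ground Axiom implies uniqueness of ultrapower embeddings if there is a proper class of strong cardinals, and uniqueness of all elementary embeddings if there is a proper class of strongly compact cardinals. He left the role of the large cardinals open \cite[Section 1]{Goldberg}:
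\begin{quote}
It is unclear whether the strongly compact cardinals are necessary, though: it seems unlikely, but it could be that the Ground Axiom alone suffices to prove the result.
\end{quote}
In Goldberg's approach, a ground is built from a large cardinal. We build one from the two embeddings themselves.

We use terminology from Bloomfield and Maruyama \cite{BM}. Working with the hyperdoctrines, or prop-categories, of Lawvere and Pitts \cite{Lawvere,Pitts}, they regard first-order structures as morphisms. They then use kernels, products and subalgebras to give algebraic descriptions of logical closure operators. Problem (2) also concerns a closure operator. An elementary embedding is a morphism out of the prop-category of sets, so two embeddings have an equalizer, which is a sub-prop-category. Call an embedding \textit{set-generated} if, for some cardinal $\kappa$, every element of its target belongs to the image of a set of size at most $\kappa$. Ultrapower and extender embeddings are of this kind. We show that the equalizer of two set-generated embeddings has \textit{small index}: every set belongs to a member of the equalizer of bounded size (Theorem \ref{thm:index}).

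We then show that a definably closed sub-prop-category of small index contains a ground (Theorem \ref{thm:ground}). The generic filter appears as the kernel of an evaluation morphism. The ground is \textit{closed}, meaning that it contains each of its subsets that is ordinal definable from one of its members. So any two set-generated embeddings with the same target agree on a closed ground (Theorem \ref{thm:main}). This holds even if the target is ill-founded, and even if the embeddings exist only in a forcing extension. A comparison of kernels gives the converse, and with it an exact answer to (2) for set-generated embeddings (Theorem \ref{thm:closure}).

The last part of the paper returns to inner models and to (1). For ultrapower and extender embeddings, the Ground Axiom alone implies uniqueness (Theorem \ref{thm:extender}). In particular, it makes the Weak Ultrapower Axiom equivalent to the Ultrapower Axiom. For arbitrary class embeddings we remove the large cardinals, but we do not remove every side condition. We prove that two such embeddings agree on a ground unless there is a measurable cardinal $\kappa$ such that $2^\lambda\geq\lambda^{+\kappa}$ for all $\lambda$ of countable cofinality in a closed unbounded class (Theorem \ref{thm:arbitrary}). So the Ground Axiom gives full uniqueness if the singular cardinals hypothesis holds eventually, for instance if there is one strongly compact cardinal.

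Several set-theoretic ideas are borrowed. Lemma \ref{lem:los} is a form of a theorem of Gaifman \cite{Gaifman}, Lemma \ref{lem:ord} is Woodin's argument, and Lemma \ref{lem:vop} is Vop\v{e}nka's construction \cite[Chapter 15]{Jech}. Alternating chains of covers occur in Hamkins's proof of Laver's theorem on the definability of grounds \cite{Laver,Reitz}. They also occur in Usuba's proof that the grounds are downward directed \cite{Usuba1}, where local grounds are glued together as they are here. Membership in small ordinal definable sets has been studied by Fuchs \cite{Fuchs}, and the case $E=\OD$ of Theorem \ref{thm:ground} is close to his results. The new step is that equalizers have small index, which lets these tools act without any large cardinal.

\section{Elementary Embeddings as Morphisms}\label{sec:morphisms}

This section describes the prop-categories we need and identifies the cofinal elementary embeddings with certain morphisms between them. It ends with the definition of the pairs of embeddings to be compared.

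Until Section \ref{sec:inner} we work in $\ZFC$. Classes are definable from parameters, and assertions about arbitrary classes are schemes. Our prop-categories are proper classes, so we adapt the definitions of \cite{BM} that we use.

A \textbf{prop-category} consists of a category with chosen finite products and a contravariant functor that assigns a poset of \textbf{predicates} to each object. Ours are classical: the predicates over an object form a Boolean algebra, and there are equality predicates and quantifiers along projections. A \textbf{morphism} consists of a product-preserving functor and a natural map of predicates that commutes with this structure. Its \textbf{kernel} records which objects and arrows it identifies, and which inequalities between predicates hold after it is applied. The basic example is $\mathbf V=(\Set,\Pw)$, in which predicates are subsets and reindexing is inverse image.

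A \textbf{structure} $M$ is a class with a binary class relation $\varepsilon$, which need not be well-founded. If $M$ satisfies a suitable fixed finite fragment of $\ZFC$, then its sets, functions and subsets form a prop-category $\mathbf M$. We call a map $j\colon V\to M$ \textbf{fibered} if $M$ satisfies this fragment and:
\begin{enumerate}
\item $j$ induces a morphism $\mathbf V\to\mathbf M$ that preserves the chosen products exactly;
\item $j$ preserves membership, ordered pairs and inclusion maps;
\item for each set $X$, $j$ sends the membership relation on $X$ to the membership relation on $j(X)$, as computed in $M$.
\end{enumerate}
We call $j$ \textbf{cofinal} if for each $a\in M$ there is a set $X$ with $a\eps j(X)$. Once formulas defining $M$ and $j$ are fixed, being cofinal and fibered is a single first-order condition on their parameters. Elementarity is on its face a scheme, and this is why we need the next lemma.

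\begin{lem}\label{lem:los}
A cofinal map $j\colon V\to M$ is elementary if and only if it is fibered.
\end{lem}
\begin{proof}
An elementary map is clearly fibered. Suppose $j$ is fibered. For a formula $\phi(x_1,\ldots,x_n)$ and a set $X$, let $\phi[X]$ be the set of tuples in $X^n$ that satisfy $\phi$ in $V$. We show by induction on $\phi$ that, for all $X$ and all $a_1,\ldots,a_n\eps j(X)$,
\begin{equation}\label{eq:los}
M\vDash\phi(\bar a)\iff \langle\bar a\rangle\eps j(\phi[X]),
\end{equation}
where the tuple is formed in $M$. If $\phi$ is atomic, then $\phi[X]$ is obtained from equality or membership on $X$ by reindexing along a tuple of projections, and $j$ preserves all of these. The Boolean steps hold because $j$ is a Boolean homomorphism on predicates.

Let $\phi$ be $\exists y\,\psi$. For $Y\supseteq X$, let $R_Y$ be the projection to $X^n$ of $\psi[Y]\cap(X^n\times Y)$. Since $j$ preserves reindexing and quantifiers, the induction hypothesis gives
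$$
\langle\bar a\rangle\eps j(R_Y)\iff M\vDash\psi(\bar a,b)\text{ for some }b\eps j(Y).
$$
We always have $R_Y\subseteq\phi[X]$, and by cofinality every $b\in M$ belongs to $j(Y)$ for some $Y\supseteq X$. This gives the forward direction of \eqref{eq:los}. By Collection, $R_Y=\phi[X]$ for some $Y$, which gives the other direction.

Finally, suppose $\phi(\bar x)$ holds in $V$, and let $X=\{x_1,\ldots,x_n\}$. Then $\langle j(\bar x)\rangle\eps j(\phi[X])$, so $M\vDash\phi(j(\bar x))$. Applying this also to $\neg\phi$ shows that $j$ is elementary.
\end{proof}

Let $\kappa$ be an infinite cardinal. An elementary embedding $j\colon V\to M$ is \textbf{$\kappa$-generated} if for each $a\in M$ there is a set $X$ with $|X|\leq\kappa$ and $a\eps j(X)$. It is \textbf{set-generated} if it is $\kappa$-generated for some $\kappa$. It is an \textbf{ultrapower embedding} if there are a set $I$ and an element $s\eps j(I)$ such that every element of $M$ has the form $j(f)(s)$, with $f$ a function on $I$.

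\begin{exmp}\label{ex:extender}
An ultrapower embedding is set-generated, since $j(f)(s)$ belongs to $j(f[I])$. Up to isomorphism, these embeddings are the diagonal maps $V\to V^I/U$ for arbitrary ultrafilters $U$.

If $M$ is an inner model, then $j$ is $\kappa$-generated exactly when every element of $M$ has the form $j(f)(\xi)$ with $f$ a function on $\kappa$ and $\xi<j(\kappa)$. So the set-generated embeddings into inner models are the \textbf{extender embeddings}. Each is the ultrapower by a derived extender, and is therefore definable from a set parameter.
\end{exmp}

To include generic ultrapowers, we let the embeddings live in a forcing extension. The forcing language has a predicate for $V$.

\begin{defn}
A \textbf{pair} consists of a poset $\QQ$, possibly trivial, and formulas with a $\QQ$-name as parameter. These are forced to define a structure $M$ and two cofinal fibered maps $j_0,j_1\colon V\to M$. The pair is \textbf{$\kappa$-generated} if $|\QQ|\leq\kappa$ and both maps are forced to be $\kappa$-generated, where the sets $X$ and their sizes are taken in $V$. It is \textbf{set-generated} if it is $\kappa$-generated for some $\kappa$, and \textbf{well-founded} if $M$ is forced to be well-founded.
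\end{defn}

The proof of Lemma \ref{lem:los} applies unchanged in the extension, so both maps of a pair are forced to be elementary.

\section{Equalizers}\label{sec:equalizers}

In this section we attach a sub-prop-category of $\mathbf V$ to each pair, and we show that it is large when the pair is set-generated.

A class $E$ is \textbf{definably closed} if it contains every set that is definable in $V$ from ordinals and finitely many members of $E$. The sets, functions and subsets belonging to such a class form a sub-prop-category of $\mathbf V$, which we identify with $E$. For an infinite cardinal $\theta$, we say that $E$ has \textbf{index at most $\theta$} if every set is an element of some $X\in E$ with $|X|\leq\theta$. Note that $E$ need not be transitive.

The \textbf{equalizer} of a pair is the class
$$
E=\{x\in V:\ \Vdash_{\QQ} j_0(\check x)=j_1(\check x)\}.
$$
It is a class of $V$ even when $\QQ$ is nontrivial. We say that the pair \textbf{agrees} on the members and subclasses of $E$.

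\begin{lem}\label{lem:ord}
The equalizer of a pair is definably closed.
\end{lem}
\begin{proof}
We first show that it contains the ordinals. Keep the formulas defining the pair fixed, and let the poset and the parameter vary. That they define a pair is a first-order condition. Suppose some ordinal lies outside the equalizer of one of these pairs, and let $\alpha$ be the least such ordinal. Then $\alpha$ is the unique solution in $V$ of a formula $\psi$ without parameters. Take a pair whose equalizer omits $\alpha$. By Lemma \ref{lem:los}, each of $j_0(\alpha)$ and $j_1(\alpha)$ is forced to be the unique solution of $\psi$ in $M$. This is a contradiction.

Now let $x$ be the unique solution of a formula whose parameters are ordinals and members of the equalizer. The two maps agree on these parameters. So $j_0(x)$ and $j_1(x)$ are forced to be the unique solution in $M$ of the same formula with the same parameters.
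\end{proof}

\begin{thrm}\label{thm:index}
The equalizer of a $\kappa$-generated pair has index at most $\kappa^+$. If the pair is well-founded, it has index at most $\kappa$.
\end{thrm}
\begin{proof}
We claim that for each set $X$ of size at most $\kappa$ there is a set $X^*\supseteq X$ of size at most $\kappa$ such that $M$ is forced to satisfy
\begin{equation}\label{eq:cover}
j_0(X)\subseteq j_1(X^*)\quad\text{and}\quad j_1(X)\subseteq j_0(X^*).
\end{equation}
The point is that $j_0(X)$ is a single element of $M$, and $j_1$ is $\kappa$-generated. So it is forced that $j_0(X)\eps j_1(\mathcal Y)$ for some $\mathcal Y\in V$ of size at most $\kappa$. Choose a maximal antichain of conditions deciding such a set, and take the union of the decided values. Since $|\QQ|\leq\kappa$, this gives one set $\mathcal Y$ of size at most $\kappa$ that works in every extension by $\QQ$. Put
$$
\mathcal Y'=\{Y\in\mathcal Y:|Y|\leq\kappa\}.
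$$
In $M$, the size of $j_0(X)$ is at most $j_0(\kappa)$, and $j_0(\kappa)=j_1(\kappa)$ by Lemma \ref{lem:ord}. Hence $j_0(X)\eps j_1(\mathcal Y')$, and so $j_0(X)\subseteq j_1(\bigcup\mathcal Y')$ in $M$. The set $\bigcup\mathcal Y'$ has size at most $\kappa$. Let $X^*$ be its union with $X$ and with the set obtained in the same way after exchanging $j_0$ and $j_1$. This proves the claim.

Given a set $A$, define in $V$
$$
X_0=\{A\},\qquad X_{\xi+1}=X_\xi^*,\qquad X_\eta=\bigcup_{\xi<\eta}X_\xi\quad\text{for limit }\eta\leq\kappa^+.
$$
Then $|X_\xi|\leq\kappa$ for $\xi<\kappa^+$. Let $X=X_{\kappa^+}$, so that $A\in X$ and $|X|\leq\kappa^+$.

Work in an extension by $\QQ$, and let $a\eps j_0(X)$. Choose $Y\in V$, of size at most $\kappa$ in $V$, with $a\eps j_0(Y)$. Since $\kappa^+$ is regular in $V$, there is $\xi<\kappa^+$ with $X\cap Y\subseteq X_\xi$. Thus $a\eps j_0(X_\xi)$. By \eqref{eq:cover}, $a\eps j_1(X_{\xi+1})$, and so $a\eps j_1(X)$. By symmetry and Extensionality in $M$, we get $j_0(X)=j_1(X)$. Therefore $X$ is in the equalizer.

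If the pair is well-founded, take $X=X_\omega$ instead. The natural numbers of $M$ are standard, so every element of $j_e(X_\omega)$ belongs to $j_e(X_n)$ for some $n<\omega$, for $e=0,1$. The same argument then applies, and $|X_\omega|\leq\kappa$.
\end{proof}

\section{Sub-Prop-Categories of Small Index}\label{sec:grounds}

We now set the embeddings aside and study a definably closed class of small index. We first obtain each set by small forcing over an inner model contained in the class. We then glue these inner models into one ground.

For a set $u$, let $\OD_u$ be the class of sets definable from ordinals and the single parameter $u$. It is the least definably closed class containing $u$, and it has a set-like well-ordering definable from $u$. The sets hereditarily in $\OD_u$ form an inner model $\HOD_u$ of $\ZFC$.

Let $X\in\OD_u$. There is a prop-category with the same objects and arrows as $\OD_u$, whose predicates over $I$ are the $\OD_u$ subsets $R$ of $X\times I$. Its operations are computed separately on each section $R_Y=\{i:(Y,i)\in R\}$, so it sits inside the product of $X$ copies of $\mathbf V$. Each $A\in X$ gives a projection $\ev_A$ to $\mathbf V$, which sends $R$ to $R_A$. We have
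$$
\ev_A(R)\subseteq\ev_A(R')\iff A\in\{Y\in X:R_Y\subseteq R'_Y\}.
$$
So the kernel of $\ev_A$ is determined by the ultrafilter of $\OD_u$ subsets of $X$ that contain $A$. The next lemma says that this ultrafilter is generic, and recovers the image of a predicate from it.

\begin{lem}\label{lem:vop}
Let $\nu$ be an ordinal, let $X\subseteq\Pw(\nu)$ be in $\OD_u$, and let $A\in X$. There are a poset $\PP\in\HOD_u$, whose domain is an ordinal of size at most $2^{|X|}$ in $V$, and a $\HOD_u$-generic filter $G\subseteq\PP$ in $V$, such that $A\in\HOD_u[G]$.
\end{lem}
\begin{proof}
The well-ordering of $\OD_u$ gives an $\OD_u$ bijection $e$ from an ordinal onto the set of nonempty $\OD_u$ subsets of $X$. Order this ordinal by putting $p\leq q$ when $e(p)\subseteq e(q)$. The resulting poset $\PP$ lies in $\HOD_u$ and has the required size. The set $G=\{p:A\in e(p)\}$ is a filter.

Let $D\in\HOD_u$ be dense in $\PP$. The set $X\setminus\bigcup_{p\in D}e(p)$ is in $\OD_u$ and includes no $e(p)$ with $p\in D$. By density it is empty, so $G$ meets $D$.

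Let $R\subseteq X\times\nu$ be in $\OD_u$. The set
$$
\tau=\{(\xi,p):\xi\in R_Y\text{ for all }Y\in e(p)\}
$$
belongs to $\HOD_u$. Moreover, $\xi\in R_A$ if and only if $(\xi,p)\in\tau$ for some $p\in G$: for the forward direction, take $e(p)=\{Y\in X:\xi\in R_Y\}$. So $R_A\in\HOD_u[G]$. For $R=\{(Y,\xi)\in X\times\nu:\xi\in Y\}$ we have $R_A=A$.
\end{proof}

For the gluing we use Reitz's local description of grounds. Let $\delta$ be an uncountable regular cardinal. The theory $\ZFC_\delta$ is Zermelo set theory with Choice, Replacement for functions with domain $\delta$, and the axiom that every set is coded by a set of ordinals. Call $\gamma$ \textbf{suitable} if $\gamma=\beth_\gamma$ and $\gamma$ has cofinality greater than $\delta$. Let $\PP$ be a poset on an ordinal below $\delta$, let $G\subseteq\PP$, and let $z\subseteq\Pw(\delta)$. A \textbf{witness at $\gamma$} for $(\PP,G,z)$ is a transitive model $K$ of $\ZFC_\delta$ of height $\gamma$ such that:
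\begin{enumerate}
\item $\PP\in K$, $G$ is $K$-generic, and $K[G]=V_\gamma$;
\item $\Pw(\delta)\cap K=z$;
\item $K\subseteq V_\gamma$ has the $\delta$-cover and $\delta$-approximation properties of \cite{Hamkins}.
\end{enumerate}
About the third condition we need only that it depends on $K$, $V_\gamma$ and $\delta$ alone.

\begin{fact}[Reitz {\cite[Section 1.1]{Reitz}}, building on Hamkins and Laver]\label{fact:reitz}
Let $\delta$ and $(\PP,G,z)$ be as above.
\begin{enumerate}
\item Suppose $N$ is an inner model of $\ZFC$ containing $\PP$, the filter $G$ is $N$-generic, $V=N[G]$, and $z=\Pw(\delta)\cap N$. Then $N\cap V_\gamma$ is a witness at every suitable $\gamma$.
\item Suppose there is a witness at every suitable $\gamma$. Then the witnesses are unique, and their union $W$ is an inner model of $\ZFC$ with $V=W[G]$. The witness at $\gamma$ is $W\cap V_\gamma$.
\end{enumerate}
\end{fact}

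We call a ground $W$ \textbf{closed} if every set $y\subseteq W$ that is definable in $V$ from ordinals and a member of $W$ belongs to $W$. By $\in$-induction, every closed ground contains $\HOD$. If $V$ is an extension of $W$ by weakly homogeneous forcing, then $W$ is closed.

\begin{thrm}\label{thm:ground}
Let $E$ be a definably closed class of index at most $\theta$, and let $S\in E$ be a set of ordinals. Then there is a closed ground $W$ with $S\in W\subseteq E$. Moreover, $V$ is an extension of $W$ by a poset of size at most $2^\theta$ in $V$.
\end{thrm}
\begin{proof}
Let $\delta=(2^\theta)^+$. For each ordinal $\lambda$, let $T_\lambda$ be the set of triples $(\PP,G,z)$ such that $\PP$ is a poset on an ordinal below $\delta$ and, for some $u\in E$,
\begin{equation}\label{eq:triple}
\begin{gathered}
S,\PP\in\HOD_u,\qquad z=\Pw(\delta)\cap\HOD_u,\\
G\subseteq\PP\text{ is $\HOD_u$-generic},\qquad V_\lambda\subseteq\HOD_u[G].
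\end{gathered}
\end{equation}

We show that $T_\lambda$ is nonempty. Choose an ordinal $\nu$ and a set $A\subseteq\nu$ that codes, through G\"odel pairing, a relation isomorphic to $(V_\lambda,\in)$. Every inner model of $\ZFC$ containing $A$ contains $V_\lambda$. Choose $X\in E$ with $A\in X$ and $|X|\leq\theta$. Since $E$ is definably closed, we may replace $X$ by $X\cap\Pw(\nu)$, and $u=(X,S)$ belongs to $E$. As $S$ is a set of ordinals, $S\in\HOD_u$. Lemma \ref{lem:vop} now gives $\PP$ and $G$ as in \eqref{eq:triple}.

The nonempty sets $T_\lambda$ decrease as $\lambda$ increases. By Replacement they are eventually constant, so some triple $(\PP,G,z)$ belongs to all of them.

Let $\gamma$ be suitable, and choose $u\in E$ satisfying \eqref{eq:triple} for this triple and $\lambda=\gamma$. The inner model $\HOD_u[G]$ contains $V_\gamma$, so $\gamma$ is suitable there too. Apply the first part of Fact \ref{fact:reitz} inside $\HOD_u[G]$. It shows that $\HOD_u\cap V_\gamma$ is a witness at $\gamma$ in that model, and hence in $V$. By the second part, there is a ground $W$ with $V=W[G]$ such that, for each suitable $\gamma$ and each $u$ chosen as above,
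\begin{equation}\label{eq:local}
W\cap V_\gamma=\HOD_u\cap V_\gamma.
\end{equation}
Since $S\in\HOD_u\subseteq E$ for all these $u$, we have $S\in W\subseteq E$.

Finally, let $y\subseteq W$ be definable from ordinals and $w\in W$. Take a suitable $\gamma$ with $y,w\in V_\gamma$, and take $u$ as in \eqref{eq:local}. Then $w\in\OD_u$, so $y\in\OD_u$. Also $y\subseteq\HOD_u$. Thus $y\in\HOD_u\cap V_\gamma\subseteq W$, and $W$ is closed.
\end{proof}

\section{Algebraic Characterization of Agreement}\label{sec:closure}

A set of ordinals $S$ determines a class of pairs, namely the set-generated pairs that agree on $S$. These in turn determine the sets of ordinals on which they all agree. In this section we describe this closure of $S$ without reference to embeddings. One inclusion follows from the previous two sections.

\begin{thrm}[Equalizer Theorem]\label{thm:main}
If a $\kappa$-generated pair agrees on a set of ordinals $S$, then it agrees on a closed ground $W$ with $S\in W$. Moreover, $V$ is an extension of $W$ by a poset of size at most $2^{\kappa^+}$, and of size at most $2^\kappa$ if the pair is well-founded.
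\end{thrm}
\begin{proof}
By Lemma \ref{lem:ord} and Theorem \ref{thm:index}, the equalizer satisfies the hypotheses of Theorem \ref{thm:ground} with $\theta=\kappa^+$, or with $\theta=\kappa$ in the well-founded case.
\end{proof}

For the other inclusion we must construct embeddings. The method resembles that of the fibered homomorphism theorem in \cite{BM}. Evaluation by a generic filter maps the forcing names onto $V$. We form a product of other evaluations, follow it by a quotient, and check that the composite identifies at least as much. It then factors through $V$.

\begin{prop}\label{prop:converse}
Let $W$ be a closed ground, and let $A\notin W$ be a set of ordinals. Then there are, in $V$, two ultrapower embeddings $j_0,j_1\colon V\to M$ that agree on $W$ and satisfy $j_0(A)\neq j_1(A)$.
\end{prop}
\begin{proof}
Write $V=W[G]$ with $G\subseteq\PP\in W$, and choose a name $\dot A\in W$ for $A$. We claim that for each $q\in G$ there is a $W$-generic filter $G_q\subseteq\PP$ in $V$ such that
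$$
q\in G_q,\qquad W[G_q]=V,\qquad \dot A^{G_q}\neq A.
$$
Suppose this fails for $q$. Then $A$ is the common value of $\dot A^H$ for all $W$-generic $H$ with $q\in H$ and $W[H]=V$. By Laver's theorem \cite{Laver}, $W$ is definable in $V$ from a parameter in $W$. So $A$ is definable from parameters in $W$. Since $W$ is closed, $A\in W$, a contradiction.

As $G$ is a filter, there is an ultrafilter $U$ on the set $G$ that contains $\{q\in G:q\leq p\}$ for every $p\in G$. Let $M=V^G/U$, and let $j_0$ be the diagonal embedding. For a $\PP$-name $\tau\in W$, put
$$
h(\tau)=[\,q\mapsto\tau^{G_q}\,]_U.
$$
Suppose $V\vDash\phi(\tau_1^G,\ldots,\tau_n^G)$. Some $p\in G$ forces this over $W$. For $q\leq p$ in $G$ we have $p\in G_q$ and $W[G_q]=V$, so $V\vDash\phi(\tau_1^{G_q},\ldots,\tau_n^{G_q})$. By \L o\'s's theorem, $M\vDash\phi(h(\tau_1),\ldots,h(\tau_n))$. Taking $\phi$ to be equality shows that
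$$
j_1(\tau^G)=h(\tau)
$$
is well defined, and the general case shows that $j_1$ is elementary. Check names show that $j_0$ and $j_1$ agree on $W$. Since $\dot A^{G_q}\neq A$ for all $q$, we have $j_1(A)\neq j_0(A)$.

It remains to see that $j_1$ is an ultrapower embedding. Let $I=\PP\times\Pw(\PP)$ and $s=[\,q\mapsto(q,G)\,]_U$. Since $I$ is definable from $\PP\in W$, we have $j_1(I)=j_0(I)$, and so $s\eps j_1(I)$. Let $a=[\,q\mapsto x_q\,]_U$ be any element of $M$. Choose names $\sigma_q\in W$ with $\sigma_q^{G_q}=x_q$, and a name $\rho\in W$ with $\rho^G=(\sigma_q)_{q\in G}$. For a $W$-generic filter $K$, define in $W[K]$ a function $f_K$ on $\PP\times\Pw(\PP)$ by
$$
f_K(q,H)=\bigl(\rho^H(q)\bigr)^K
$$
when $\rho^H$ is a function whose value at $q$ is a $\PP$-name, and by $f_K(q,H)=\emptyset$ otherwise. The definition is uniform in $K$, so there is a name $\dot f\in W$ with $\dot f^K=f_K$ for every such $K$. For each $q\in G$ we have $G\in W[G_q]$ and
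$$
f_{G_q}(q,G)=\sigma_q^{G_q}=x_q.
$$
Therefore $j_1(f_G)(s)=h(\dot f)(s)=a$.
\end{proof}

\begin{thrm}\label{thm:closure}
For sets of ordinals $S$ and $A$, the following are equivalent:
\begin{enumerate}
\item $A$ belongs to every closed ground that contains $S$.
\item Every set-generated pair that agrees on $S$ agrees on $A$.
\item Any two ultrapower embeddings in $V$ that have the same target and agree on $S$ agree on $A$.
\end{enumerate}
\end{thrm}
\begin{proof}
Theorem \ref{thm:main} shows that 1 implies 2, and 3 is a special case of 2. Proposition \ref{prop:converse} shows that if 1 fails, then so does 3.
\end{proof}

\begin{cor}\label{cor:unique}
The two maps of every set-generated pair are equal if and only if $V$ has no proper closed ground. In particular, they are equal under the Ground Axiom, and also under $V=\HOD$.
\end{cor}
\begin{proof}
If $V$ has no proper closed ground, apply Theorem \ref{thm:main} with $S=\emptyset$. If $W$ is a proper closed ground, then it omits some set of ordinals, and Proposition \ref{prop:converse} applies.
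\end{proof}

\begin{rem}
The converse needs ill-founded targets. If $c$ is Cohen generic over $L$, then $L$ is a proper closed ground of $L[c]$, but $L[c]$ has no measurable cardinal.
\end{rem}

\section{Embeddings into Inner Models}\label{sec:inner}

We now return to the setting of \cite{Goldberg}. We work in von Neumann--Bernays--G\"odel set theory with Choice, and all targets are inner models. Extender embeddings are definable by Example \ref{ex:extender}, so the preceding results apply to them.

\begin{thrm}\label{thm:extender}
Any two extender embeddings $j_0,j_1\colon V\to M$ agree on a closed ground. If the Ground Axiom holds, they are equal.
\end{thrm}
\begin{proof}
They form a set-generated pair with trivial $\QQ$. Apply Theorem \ref{thm:main} with $S=\emptyset$.
\end{proof}

So every failure of uniqueness for extender embeddings has the form of Woodin's example. Write $V=W[G]$ for the ground given by the theorem. Both embeddings restrict to the same embedding $j$ of $W$ into $N=\bigcup_\alpha j(W\cap V_\alpha)$. They are the lifts of $j$ determined by $j_0(G)$ and $j_1(G)$, and $N[j_0(G)]=M=N[j_1(G)]$. For instance, if two distinct normal measures on $\kappa$ have the same ultrapower, then $V$ is a nontrivial extension of a ground by a poset of size at most $2^\kappa$.

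The \textbf{Weak Ultrapower Axiom} says that for any ultrapower embeddings $j_e\colon V\to M_e$, $e=0,1$, there are an inner model $N$ and embeddings $k_e\colon M_e\to N$ given by ultrafilters of $M_e$. The \textbf{Ultrapower Axiom} requires in addition that $k_0\circ j_0=k_1\circ j_1$ \cite{GoldbergUA}. The \textbf{mantle} is the intersection of all grounds.

\begin{cor}\label{cor:applications}
\begin{enumerate}
\item Under the Ground Axiom, the Weak Ultrapower Axiom is equivalent to the Ultrapower Axiom.
\item Any two extender embeddings with the same target agree on the mantle.
\item If the mantle is a ground, then there is a cardinal $\nu$ such that any two extender embeddings with the same target and with critical points above $\nu$ are equal.
\end{enumerate}
\end{cor}
\begin{proof}
For 1, the composites $k_e\circ j_e$ are two-step iterated ultrapowers, and hence ultrapower embeddings of $V$ into $N$. They are equal by Theorem \ref{thm:extender}. Part 2 is immediate from the same theorem. For 3, write $V$ as the extension of the mantle by a generic filter $G$ on a poset whose domain is a cardinal $\nu$. Embeddings with critical points above $\nu$ fix $G$, and by 2 they agree on all names in the mantle. So they agree on the values of these names.
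\end{proof}

The hypothesis of part 3 holds if there is an extendible cardinal \cite{Usuba2}. In that case Goldberg proves uniqueness above the least extendible cardinal \cite[Section 4]{Goldberg}. Part 3 needs no large cardinal.

To pass to arbitrary embeddings we use Goldberg's factorization. An embedding $i\colon V\to N$ is \textbf{almost an ultrapower embedding} if for every set $B\subseteq N$ there is $s\in N$ such that each element of $B$ has the form $i(f)(s)$.

\begin{fact}[Goldberg {\cite[Section 3]{Goldberg}}]\label{fact:goldberg}
For any elementary embeddings $j_0,j_1\colon V\to M$ there are an inner model $N$ and elementary embeddings $i_0,i_1\colon V\to N$ and $k\colon N\to M$ such that, for $e=0,1$, $j_e=k\circ i_e$ and $i_e$ is almost an ultrapower embedding.
\end{fact}

Goldberg shows that $i_0$ and $i_1$ are ultrapower embeddings if the singular cardinals hypothesis holds eventually. The next proof is a refinement of his argument.

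\begin{thrm}\label{thm:arbitrary}
Let $j_0,j_1\colon V\to M$ be arbitrary elementary embeddings. At least one of the following holds:
\begin{enumerate}
\item $j_0$ and $j_1$ agree on a closed ground.
\item There are a measurable cardinal $\kappa$ and a closed unbounded class $C$ of strong limit cardinals such that $2^\lambda\geq\lambda^{+\kappa}$ for every $\lambda\in C$ of cofinality $\omega$.
\end{enumerate}
\end{thrm}
\begin{proof}
Take $i_0,i_1\colon V\to N$ and $k$ from Fact \ref{fact:goldberg}. If both $i_0$ and $i_1$ are set-generated, they agree on a closed ground by Theorem \ref{thm:extender}. Then so do $j_0$ and $j_1$.

Otherwise, let $i$ be one of them that is not set-generated. Its critical point $\kappa$ is measurable. The model $N$ is closed under $\omega$-sequences. Indeed, given $a_n\in N$ for $n<\omega$, we can write $a_n=i(f_n)(s)$ with a single $s$, and $(i(f_n))_{n<\omega}=i((f_n)_{n<\omega})$ belongs to $N$.

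Define the \textit{width} of $a\in N$ to be the least size of a set $X$ with $a\in i(X)$. If $\gamma$ is an infinite width, then $i(\gamma)>\gamma$. To see this, let $a$ have width $\gamma$, and write $a=i(f)(\xi)$ with $f$ a function on $\gamma$ and $\xi<i(\gamma)$. If $\xi<i(\beta)$ for some $\beta<\gamma$, then $a\in i(f[\beta])$, contrary to the minimality of $\gamma$. So $\gamma\leq\sup i[\gamma]\leq\xi<i(\gamma)$.

Since $i$ is not set-generated, the widths are unbounded. Let $C$ be the class of strong limit cardinals $\lambda$ that are limits of infinite widths and satisfy $i[\lambda]\subseteq\lambda$. It is closed and unbounded. Let $\lambda\in C$ have cofinality $\omega$, so that $i(\lambda)=\lambda$. For each $\alpha<\kappa$,
$$
i(\lambda^{+\alpha})=(\lambda^{+\alpha})^N\leq\lambda^{+\alpha}.
$$
Hence no cardinal in the interval $[\lambda,\lambda^{+\kappa})$ is a width.

Choose $a_n\in N$ whose widths $\gamma_n<\lambda$ have supremum $\lambda$, and sets $X_n$ of size $\gamma_n$ with $a_n\in i(X_n)$. The sequence $a=(a_n)_{n<\omega}$ lies in $N$, and therefore in $i(\prod_n X_n)$. So its width $\gamma$ is at most $\lambda^\omega\leq2^\lambda$. Projecting to the $n$th coordinate shows that $\gamma\geq\gamma_n$ for every $n$, so $\gamma\geq\lambda$. By the previous paragraph, $\gamma\geq\lambda^{+\kappa}$. Thus $2^\lambda\geq\lambda^{+\kappa}$.
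\end{proof}

\begin{cor}\label{cor:full}
Assume the Ground Axiom, and assume that the strong limit cardinals $\lambda$ of cofinality $\omega$ with $2^\lambda<\lambda^{+\omega_1}$ form a stationary class. Then there is at most one elementary embedding of $V$ into any given inner model. In particular, this follows from the Ground Axiom together with either the eventual singular cardinals hypothesis or one strongly compact cardinal.
\end{cor}
\begin{proof}
The assumption on cardinal arithmetic excludes the second case of Theorem \ref{thm:arbitrary}. Under the Ground Axiom, the first case says that $j_0=j_1$. The eventual singular cardinals hypothesis gives $2^\lambda=\lambda^+$ for all sufficiently large strong limit $\lambda$ of cofinality $\omega$. By Solovay's theorem \cite{Solovay}, it holds if there is a strongly compact cardinal.
\end{proof}

\section{Conclusion}

Viewing elementary embeddings as morphisms of prop-categories turns their comparison into a question about one subalgebra, their equalizer. For set-generated embeddings this subalgebra has small index, and small index is enough to produce a ground. This settles the role of large cardinals for ultrapower and extender embeddings: none are needed. It also identifies the absence of proper closed grounds as the exact condition for uniqueness of set-generated embeddings when ill-founded targets are allowed.

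One case of Goldberg's question for arbitrary class embeddings remains open. By Theorem \ref{thm:arbitrary} and its proof, a counterexample would need an embedding that is almost an ultrapower embedding but is not set-generated. It would also need the singular cardinals hypothesis to fail, by a gap at least as large as a measurable cardinal, at every point of countable cofinality in a closed unbounded class. We do not know whether such an embedding is consistent. If it is not, then the Ground Axiom alone implies the full uniqueness of elementary embeddings.

\end{document}
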